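\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}
\def\pf{\noindent{\it Proof:}~}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\G}{\mathcal G}
\newcommand{\ud}{\,\mathrm d}

\title{\bf A sharp invariance principle and all scaling limits for random walks in i.i.d.\ balanced environment}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
We study nearest-neighbor random walks in an i.i.d.\ balanced environment on $\Z^d$, $d\ge2$, with no ellipticity assumption and no bound on the holding times. We first prove that the quenched invariance principle holds if and only if the mean holding time is integrable. We then determine all quenched scaling limits. A nontrivial limit exists exactly when a certain deterministic function is regularly varying with positive index, and it is either Brownian motion or the fractional kinetics process. Regular variation of the tail of the holding times is not sufficient.
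\end{abstract}

\section{Introduction}\label{intro}
A random walk in a balanced environment is a martingale under the quenched law, so its behavior on large scales is decided by the growth of its quadratic variation. Lawler \cite{La} proved the quenched invariance principle for ergodic, uniformly elliptic balanced environments. Guo and Zeitouni \cite{GZ} relaxed uniform ellipticity in two ways. For ergodic environments they assumed an inverse moment of order $p>d$ of the ellipticity. For i.i.d.\ environments they assumed only ellipticity and a deterministic lower bound on the probability of leaving a site.

Both results have been developed since. In the continuum, Armstrong and Smart \cite{AS} reached $p=d$, and Huang and Ma \cite{HM} obtained rates at this exponent under finite range of dependence. Time-dependent environments are treated in \cite{DGR}. In the i.i.d.\ case, Berger and Deuschel \cite{BD} removed ellipticity for walks that never stay put, and noted that holding can be handled as in \cite{GZ}.

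The remaining hypothesis of the i.i.d.\ theorem says that the mean holding times are bounded. Some condition is needed, as Bouchaud's trap model shows. H\"older's inequality and moment bounds on the invariant density give sufficient conditions. For instance, when the jump chain is uniformly elliptic, the bounds of Guo and Tran \cite{GT1} allow any moment of order larger than one. The purpose of this paper is to find the exact condition, without ellipticity, and to describe the walk when that condition fails.

The model is that of \cite{GZ}. An environment $\omega$ assigns to each $x\in\Z^d$ a probability vector $\omega(x,\cdot)$ on $\{v\in\Z^d:|v|\le1\}$, where $|\cdot|$ is the Euclidean norm. Under the quenched law $P^x_\omega$, the Markov chain $\{X_k\}$ starts at $x$ and moves from $y$ to $y+v$ with probability $\omega(y,v)$. We write $o$ for the origin, $\theta^x$ for the shifts, $P$ for the law of $\omega$ and $E$ for its expectation. {\it In the whole paper $d\ge2$, the vectors $\omega(x,\cdot)$ are i.i.d.\ and balanced, i.e.\ $\omega(x,e_i)=\omega(x,-e_i)$, and}
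\[
P\{\omega(o,o)<1\}=1,\qquad P\{\omega(o,e_i)>0\}>0\quad(1\le i\le d).
\]
The last two conditions are clearly necessary for a nondegenerate Brownian limit. Set
\[
\tau(x)=\frac1{1-\omega(x,o)},\qquad a_i(x)=\tau(x)\,\omega(x,e_i),\qquad \tau=\tau(o).
\]
Thus $\tau(x)$ is the mean holding time at $x$, and $a(x)=(a_i(x))_{i\le d}$ gives the law of the next jump. Their joint law is arbitrary. Convergence of processes always refers to the Skorokhod topology and to the law $P^o_\omega$.

Our first main result is the optimal form of \cite[Theorem 2(i)]{GZ}.

\begin{theorem}\label{T1}
\begin{enumerate}
\item[(i)] The process $X_{\lfloor n\cdot\rfloor}/\sqrt n$ converges to a Brownian motion with deterministic nondegenerate covariance for $P$-a.e.\ $\omega$ if and only if $E\tau<\infty$. If $E\tau=\infty$, it converges to zero for $P$-a.e.\ $\omega$.
\item[(ii)] There are constants $c_b>0$ such that $X_{\lfloor b\cdot\rfloor}/c_b$ converges as $b\to\infty$ to a nondegenerate Brownian motion, for $P$-a.e.\ $\omega$, if and only if $t\mapsto E[\tau\wedge t]$ is slowly varying at infinity.
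\end{enumerate}
\end{theorem}

To describe the other limits, let $\{Y_t\}$ be the continuous time walk with generator
\[
Lf(x)=\sum_{i=1}^d a_i(x)[f(x+e_i)+f(x-e_i)-2f(x)],
\]
which jumps at rate one. Its law is also denoted $P^x_\omega$. Let $A_t=\int_0^t\tau(Y_s)\ud s$ be the {\it clock}. If $\Pi$ is an independent Poisson process of rate one, then
\begin{equation}\label{timechange}
\{Y_{A^{-1}(t)}\}_{t\ge0}\ \text{ has the same law as }\ \{X_{\Pi(t)}\}_{t\ge0}.
\end{equation}
By \cite{BD}, the field $a$ seen from $Y$ has an invariant probability density $\rho$, and $Y$ scales to a Brownian motion $W$ with nondegenerate covariance $\Sigma$; see Theorem \ref{known} below. Define
\[
g=\begin{cases}\rho,&d=2,\\ \int_0^\infty P^o_\omega\{Y_t=o\}\ud t,&d\ge3,\end{cases}
\qquad
\lambda_n=\begin{cases}\dfrac{\log n}{2\pi\sqrt{\det\Sigma}},&d=2,\\ 1,&d\ge3,\end{cases}
\]
for real $n\ge3$. We will see that $g<\infty$ a.s. For $u,\sigma\ge0$ put
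\[
\Phi(u)=E\Big[\frac{u\rho\tau}{1+ug\tau}\Big],\qquad \Psi_n(\sigma)=\frac n{\lambda_n}\Phi(\lambda_n\sigma).
\]
The function $\Phi$ is continuous, strictly increasing and concave, and $\Phi(0)=0$. For large $b$ there is therefore a unique $N(b)\ge3$ with $\Psi_{N(b)}(1/b)=1$, and $N(b)$ increases continuously to infinity.

For $0<\alpha\le1$, let $S_\alpha$ be a subordinator independent of $W$ with Laplace exponent $s^\alpha$. The process $W\circ S_\alpha^{-1}$ equals $W$ when $\alpha=1$, and is the {\it fractional kinetics process} when $\alpha<1$. Our second main result is the following.

\begin{theorem}\label{T2}
\begin{enumerate}
\item[(i)] If $\Phi$ is regularly varying at $0$ with index $\alpha\in(0,1]$, then $X_{\lfloor b\cdot\rfloor}/\sqrt{N(b)}$ converges to $W\circ S_\alpha^{-1}$ for $P$-a.e.\ $\omega$.
\item[(ii)] Suppose that for each $\omega$ in a set of positive probability there are $c_b>0$ such that $X_{\lfloor b\cdot\rfloor}/c_b$ converges to a process that is not identically zero. Then the hypothesis of (i) holds, and for almost all these $\omega$ the ratio $c_b/\sqrt{N(b)}$ has a limit in $(0,\infty)$.
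\item[(iii)] Let $0<\alpha<1$. The hypothesis of (i) holds if $P\{\tau>t\}$ is regularly varying with index $-\alpha$ and the law of $a(o)$ given $\tau>t$ converges weakly as $t\to\infty$.
\end{enumerate}
\end{theorem}

The second assumption in (iii) cannot be dropped. In Section \ref{example} we give an elliptic environment with $P\{\tau>t\}=t^{-\alpha}$ that has no nontrivial scaling limit.

When $Y$ is simple random walk, $X$ is Bouchaud's trap model, whose fractional kinetics limit is due to Ben Arous and \v Cern\'y \cite{BAC}. For reversible models with a random jump chain see \cite{BC,Ce,Mo}. \v Cern\'y and Wassmer \cite{CW} classified the annealed limits of homogeneous walks with i.i.d.\ random holding laws. Here the jump chain is not reversible, its invariant density is not explicit, and the traps are correlated with it.

Theorem \ref{T2} is deduced from an asymptotic formula for the clock that requires no assumption on $\tau$.

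\begin{theorem}\label{T3}
For $P$-a.e.\ $\omega$,
$\displaystyle\ \lim_{n\to\infty}\sup_{\sigma\ge0}\big|E^o_\omega e^{-\sigma A_n}-e^{-\Psi_n(\sigma)}\big|=0$.
\end{theorem}

The proofs rest on an exact description of how the walk depends on the environment at one site. It gives a factorization $\rho=Zg$ in which $Z$ is independent of $\omega(o,\cdot)$, and this yields Theorem \ref{T1}(i). For Theorem \ref{T3} we kill $Y$ at rate $\sigma\tau(x)$ at each site $x$, and replace the probability of dying at $x$ by its average over $\omega(x,\cdot)$. The total error is controlled by a variant of Stein's method for concentration, in the spirit of Chatterjee \cite{Ch}.

Section \ref{green} contains estimates on the Green function of $Y$. In Section \ref{onesite} we study the dependence on one site and prove Theorem \ref{T1}(i). Theorem \ref{T3} is proved in Section \ref{killed}, and Theorems \ref{T2} and \ref{T1}(ii) in Section \ref{limits}.

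Constants $c,C\in(0,\infty)$ may depend on $d$ and $P$ and may vary between occurrences; $f\asymp f'$ means $cf'\le f\le Cf'$. A random variable is {\it tame} if it belongs to $L^p(P)$ for all $p<\infty$. For a function $f$ of the environment we write $f(x)=f(\theta^x\omega)$. The letter $U$ denotes an exponential variable of mean one, independent of everything else. Standard facts about regular variation are taken from \cite{BGT}.

\section{The jump chain and its Green function}\label{green}
Let $B_r(x)=\{y\in\Z^d:|y-x|<r\}$, $B_r=B_r(o)$ and $D_k=B_{2^k}$. For $D\subset\Z^d$, let $\partial D$ be the set of sites outside $D$ with a neighbor in $D$. A function $f$ is {\it harmonic} in $D$ if $Lf=0$ there. We use two known results.

\begin{theorem}\label{known}
\begin{enumerate}
\item[(i)] {\rm (Berger and Deuschel \cite{BD}; see also \cite[Section 1.1]{BCDG}.)} There is a function $\rho\ge0$ of the field $a$, with $E\rho=1$, such that a.s.\ $\{\rho(x)\}$ is an invariant measure for $Y$. For $P$-a.e.\ $\omega$, $Y_{n\cdot}/\sqrt n$ converges to a Brownian motion $W$ with nondegenerate covariance $\Sigma=\mathrm{diag}(2E[\rho a_i(o)])$.
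\item[(ii)] {\rm (Berger, Cohen, Deuschel and Guo \cite{BCDG}.)} There is a random variable $R_0$, with $P\{R_0>r\}\le Ce^{-r^c}$, such that $\max_{B_r}f\le C\min_{B_r}f$ whenever $r>R_0$ and $f\ge0$ is harmonic in $B_{2r}$.
\end{enumerate}
\end{theorem}

Put $Q=\rho P$ and $\bar\omega_t=\theta^{Y_t}\omega$. The measure $Q$ is invariant for $\bar\omega$, but need not be equivalent to $P$. Nevertheless, for every measurable $f$ with values in $[0,\infty)$,
\begin{equation}\label{erg}
\frac1t\int_0^tf(\bar\omega_s)\ud s\longrightarrow Qf\qquad P^o_\omega\text{-a.s., for $P$-a.e.\ }\omega.
\end{equation}
Indeed, the $P^x_\omega$-probability that the upper limit exceeds a given number is a bounded harmonic function of $x$. It is constant by Theorem \ref{known}(ii), equal to $0$ or $1$ by L\'evy's zero-one law, and deterministic by the ergodicity of $P$. So the upper limit is a constant, and so is the lower limit. Birkhoff's theorem under $Q$ identifies both as $Qf$.

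Let $T$ be the exit time from $B_r(x)$. The process $|Y_t-x|^2-t$ is a martingale, and $\exp(\pm e_i\cdot Y_t/\sqrt n-t/n)$ is a supermartingale for $n\ge1$. Hence
\begin{equation}\label{exit}
r^2\le E^x_\omega T\le(r+1)^2,\qquad E^x_\omega e^{-T/n}\le Ce^{-cr/\sqrt n}.
\end{equation}

Let $k_0$ be the smallest integer, larger than a sufficiently large dimensional constant, such that $R_0(x)<2^{k-10}$ for all $k\ge k_0$ and $x\in D_k$. By a union bound, $\ell=2^{k_0}$ is tame. Since $d\ge2$, a chain of balls around the sphere gives, for $k\ge k_0$,
\begin{equation}\label{sphere}
\max_{\partial D_{k-1}}f\le C\min_{\partial D_{k-1}}f\quad\text{if $f\ge0$ is harmonic in }D_k\setminus D_{k-2}.
\end{equation}

\subsection{Moments of the invariant density}
Let $T_k$ be the exit time from $D_k$, and $\G_k(x,y)$ the expected time spent at $y$ before $T_k$, starting from $x$. A set in place of $y$, here or in $\rho$, denotes summation over that set. Comparisons of the following kind go back to Bauman \cite{Ba}.

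\begin{lemma}\label{compare}
For $k\ge k_0$ we have $0<\rho(D_k)\le C\rho(D_{k-1})$ and
\[
\G_k(x,y)\asymp\frac{4^k\rho(y)}{\rho(D_k)},\qquad x\in\partial D_{k-1},\ y\in D_{k-2}.
\]
\end{lemma}
\pf Extend $f=\G_k(\cdot,y)$ by zero. Invariance gives $\sum_z\rho(z)Lf(z)=0$, that is, $\rho(y)=\sum_{z\in\partial D_k}\rho(z)Lf(z)$. A walk started next to $\partial D_k$ must visit $\partial D_{k-1}$ before $y$. So $\rho(y)$ is a linear combination of the values $\G_k(x,y)$, $x\in\partial D_{k-1}$, with nonnegative coefficients that do not depend on $y$. If $m_k$ is the sum of the coefficients, then by (\ref{sphere})
\begin{equation}\label{mk}
\rho(y)\asymp m_k\,\G_k(x,y),\qquad x\in\partial D_{k-1},\ y\in D_{k-2}.
\end{equation}

We claim that $\G_k(x,D_{k-3})\ge c4^k$ for these $x$. Put $r=2^{k-10}$, let $2^{k-4}\le|z|\le2^{k-1}+1$, and let $T$ be the exit time from $B_{2r}(z)$. With $e=-z/|z|$, the function
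\[
z'\longmapsto E^{z'}_\omega\big[((Y_T-z)\cdot e-r/2)^+\big]
\]
is harmonic in $B_{2r}(z)$. By Jensen's inequality it is at least $r/4$ somewhere in $B_r(z)$, hence at least $cr$ at $z$. So with $P^z_\omega$-probability at least $c$ we have $(Y_T-z)\cdot e\ge r/2$, and then
\[
|Y_T|^2\le|z|^2-r|z|+9r^2\le|z|^2-r^2 .
\]
A bounded number of such moves leads from $x$ into $D_{k-4}$ without leaving $D_k$. The claim now follows from (\ref{exit}).

Also $\G_k(x,D_k)\le C4^k$. Summing (\ref{mk}) over $y$ gives
\[
c4^km_k\le\rho(D_{k-3})\le\rho(D_{k-2})\le C4^km_k,\qquad k\ge k_0 .
\]
This proves the doubling inequality. Positivity follows because $\rho(D_k)>0$ for large $k$. Finally $4^km_k\asymp\rho(D_k)$, which we insert in (\ref{mk}).\qed

\medskip
The next lemma uses the independence of disjoint annuli, through an iteration modeled on the inequality of Hoffmann-J\o rgensen \cite{HJ}.

\begin{lemma}\label{moments}
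Let $\xi_k=\log(\rho(D_k)/|D_k|)$. Then $\exp(\sup_{k\ge k_0}|\xi_k|)$ is tame. In particular $\rho$ is tame.
\end{lemma}
\pf For $k\ge j+3$, let $f(x)$ be the probability of hitting $D_j$ before $T_k$, starting from $x$, and put
\[
H_{j,k}=\frac{f(2^{k-1}e_1)}{1-f(2^{j+1}e_1)},\qquad \gamma_{j,k}=\log\big(2^{(d-2)(k-j)}H_{j,k}\big).
\]
Set $\gamma_{j,k}=0$ if this is not a finite number, or if $j<k<j+3$. The variable $\gamma_{j,k}$ depends only on the environment in $D_k\setminus D_j$.

Let $j\ge k_0$, $k\ge j+3$, and start the walk at $x=2^{k-1}e_1$. Call a {\it passage} the part of the path from an entrance into $D_j$ to the next exit from $D_{j+1}$. By (\ref{sphere}) for $1-f$, the conditional probability that a given passage is the last one before $T_k$ is comparable to $1-f(2^{j+1}e_1)$. The mean number of passages before $T_k$ is thus comparable to $H_{j,k}$. By (\ref{exit}), each has conditional mean duration comparable to $4^j$. Therefore
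\[
\G_k(x,D_j)\le C4^jH_{j,k},\qquad \G_k(x,D_{j+1})\ge c4^jH_{j,k}.
\]
Lemma \ref{compare} now gives a constant $C_0$ such that
\begin{equation}\label{gamma}
|\gamma_{j,k}-(\xi_j-\xi_k)|\le C_0,\qquad|\xi_{j+1}-\xi_j|\le C_0,\qquad k>j\ge k_0.
\end{equation}
By the ergodic theorem $\xi_k\to0$ a.s. Hence
\[
\varepsilon_j:=\sup_{i\ge j}P\Big\{\sup_{k>i}|\gamma_{i,k}|>C_0+1\Big\}\longrightarrow0 .
\]

For a deterministic $j$, put $j_0=j$ and $j_{m+1}=\inf\{k>j_m:|\gamma_{j_m,k}|>C_0+1\}$. Let $M_j$ be the number of $m\ge1$ with $j_m<\infty$. The event $\{j_m=i\}$ depends on the environment in $D_i$, and is thus independent of $(\gamma_{i,k})_{k>i}$. So $P\{M_j\ge m\}\le\varepsilon_j^m$. On $\{k_0\le j\}$, (\ref{gamma}) gives $|\xi_k-\xi_{j_m}|\le3C_0+1$ for $j_m\le k\le j_{m+1}$. Since $\xi_k\to0$, on this event
\[
\sup_{k\ge j}|\xi_k|\le C_1(M_j+1).
\]
Given $p$, choose $J$ with $\varepsilon_Je^{2pC_1}\le1/2$. Decompose according to the value $j$ of $k_0\vee J$ and use the Cauchy--Schwarz inequality:
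\[
E\exp\Big(p\sup_{k\ge k_0}|\xi_k|\Big)\le e^{pC_0J}\sum_{j\ge J}P\{k_0\vee J=j\}^{1/2}\big(2e^{2pC_1}\big)^{1/2}<\infty.
\]
The last assertion follows from $\rho\le C\ell^de^{\xi_{k_0}}$.\qed

\subsection{Pointwise estimates}
Let $G_n(x,y)=\int_0^\infty e^{-t/n}P^x_\omega\{Y_t=y\}\ud t$ be the Green function of the walk killed at rate $1/n$. The probability that this walk reaches $y$ from $x$ is $h_n(x,y)=G_n(x,y)/G_n(y,y)$. With a sufficiently small $c_0>0$, define for $x\in\R^d$
\[
\Gamma_n(x)=e^{-c_0|x|/\sqrt n}\times\begin{cases}\log\big(2+\sqrt n/(1+|x|)\big),&d=2,\\(1+|x|)^{2-d},&d\ge3.\end{cases}
\]
This function decreases with $|x|$, and $\sum_{x\in\Z^d}\Gamma_n(x)\le Cn$, $\Gamma_n(o)=o(n)$. Writing it as a mixture of indicators of balls, we get from the ergodic theorem that for integrable $f\ge0$,
\begin{equation}\label{spatial}
\limsup_{n\to\infty}\frac1n\sum_x\Gamma_n(x)f(x)\le C\,Ef\qquad\text{a.s.}
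\end{equation}
For uniformly elliptic environments, stronger forms of the next two statements are in \cite{GT1,AFL}.

\begin{proposition}\label{bounds}
There is a tame $K$ such that for all $n\ge3$ and $x\in\Z^d$,
\[
G_n(x,o)\le K\Gamma_n(x),\qquad h_n(x,o)\le K\Gamma_n(x)/\lambda_n .
\]
If $\rho=0$, then $h_n(x,o)=0$ for $|x|\ge\ell$.
\end{proposition}
\pf In this proof $K$ is a tame variable that may change from line to line. Lemmas \ref{compare} and \ref{moments} give
\begin{equation}\label{twosided}
K^{-1}\rho\,2^{(2-d)k}\le\G_k(z,o)\le K\rho\,2^{(2-d)k},\qquad k\ge k_0,\ z\in\partial D_{k-1}.
\end{equation}
Split the time spent at $o$ into the parts in $[0,T_{k_0})$ and in $[T_{k-1},T_k)$, $k>k_0$. The part with index $k$ vanishes unless $x\in D_k$. To contribute to it, the walk must travel from $\partial D_{k-1}$ to $\partial D_{k-2}$, which it survives with probability at most $Ce^{-c2^k/\sqrt n}$. From there, its mean time at $o$ before $T_k$ is at most $K\rho2^{(2-d)k}$, by (\ref{twosided}) for $k-1$ and $k$. Summing over $k$, and using (\ref{exit}) for the first part,
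\begin{equation}\label{split}
G_n(x,o)\le C\ell^2e^{-c_0|x|/\sqrt n}1_{|x|<\ell}+K\rho\,\Gamma_n(x).
\end{equation}
This proves the first and the last assertion. Since $G_n(o,o)\ge1/2$, it also proves the bound on $h_n$ if $d\ge3$, or if $d=2$ and $n\le\ell^8$.

Let $d=2$ and $n>\ell^8$. For $|x|<\ell$ we have $\Gamma_n(x)\ge c\lambda_n$, and the bound is trivial. For $|x|\ge\ell$, take the largest $k$ with $(2^k+1)^2\le n/2$. The walk from $o$ is killed before $T_k$ with probability at most $1/2$. By the Markov property and (\ref{twosided}),
\[
G_n(o,o)\ge\tfrac12\G_k(o,o)\ge\tfrac12K^{-1}\rho\,(k-k_0)\ge cK^{-1}\rho\,\lambda_n.
\]
If $\rho>0$, divide (\ref{split}) by this bound.\qed

\begin{lemma}\label{diagonal}
Almost surely, $G_n(o,o)/\lambda_n\to g<\infty$.
\end{lemma}
\pf For $d\ge3$ this is monotone convergence and Proposition \ref{bounds}. Let $d=2$. Put $f_n(x)=G_n(\lfloor\sqrt n x\rfloor,o)$, and let $\bar G$ be the density of $W_U$. We first show that $f_n\to\rho\bar G$ locally uniformly on $\R^2\setminus\{0\}$. By Proposition \ref{bounds},
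\begin{equation}\label{logbound}
f_n(x)\le CK\log(2+|x|^{-1})e^{-c|x|}.
\end{equation}
Let $z/\sqrt n$ range over a compact subset of $\R^2\setminus\{0\}$, and let $\delta$ be small. Since $LG_n(\cdot,o)=G_n(\cdot,o)/n$ off $o$, the function $G_n(\cdot,o)$ is within $O(\delta^2)$ of a harmonic function on $B_{\delta\sqrt n}(z)$. By the Borel--Cantelli lemma $R_0(z)=o(|z|)$ a.s. So for large $n$ we may iterate the Harnack inequality, and the oscillation of $G_n(\cdot,o)$ on $B_{\delta^2\sqrt n}(z)$ is $O(\delta^c)$. Thus every sequence of values of $n$ has a subsequence along which $f_n$ converges locally uniformly to a continuous $f$.

Fix $\varepsilon>0$. For large $m$, it has positive probability that the quenched laws of $Y_{n\cdot}/\sqrt n$, $n\ge m$, are all within Prokhorov distance $\varepsilon$ of the law of $W$. By the ergodic theorem, for every fixed disc $D$ and all large $n$, the set $\sqrt nD$ contains a site $z$ such that $\theta^z\omega$ has this property. Hence each $x\in\R^2$ is a limit of points $z_n/\sqrt n$ such that the rescaled walk from $z_n$ converges to $x+W$. By optional stopping, $f(x)$ is the mean of $e^{-T}f(x+W_T)$, where $T$ is the exit time from any disc containing $x$ whose closure avoids $0$.

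Consequently the distribution $f-\frac12\nabla\cdot\Sigma\nabla f$ is supported at $0$, and the Fourier transform of $f$ is a polynomial divided by $1+\frac12\xi\cdot\Sigma\xi$. As $f\in L^2(\R^2)$ by (\ref{logbound}), the polynomial is constant. So $f$ is a multiple of $\bar G$. To find the multiple, pass to the limit in the identity
\[
\frac1n\sum_x\rho(x)G_n(x,o)=\rho .
\]
The measures $n^{-1}\sum_x\rho(x)\delta_{x/\sqrt n}$ converge vaguely to Lebesgue measure. The regions near $0$ and $\infty$ are negligible, by (\ref{logbound}) and the bound $\rho(B_r)=O(r^2)$. Hence $\int f=\rho$, and $f=\rho\bar G$.

By the resolvent identity,
\[
n\,\partial_nG_n(o,o)=\frac1n\sum_xG_n(o,x)G_n(x,o).
\]
The probability measures $n^{-1}\sum_xG_n(o,x)\delta_{x/\sqrt n}$ converge weakly to $\bar G(x)\ud x$. The sites $|x|<\delta\sqrt n$ contribute at most $Kn^{-1}\sum_{|x|<\delta\sqrt n}K(x)\Gamma_n(x)^2$. Since $\sum_{x\in B_r}K(x)=O(r^2)$, the upper limit of this expression tends to zero with $\delta$. Therefore
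\[
n\,\partial_nG_n(o,o)\longrightarrow\rho\int\bar G^2=\frac\rho{2\pi\sqrt{\det\Sigma}},
\]
and integration in $n$ finishes the proof.\qed

\section{A one-site estimate and proof of Theorem \ref{T1}(i)}\label{onesite}
Let $\F^y$ be the $\sigma$-field generated by the environment off $y$. Let $\mathcal A=\{\beta\in[0,\infty)^d:2\sum_i\beta_i=1\}$, let $\mathcal S\subset\mathcal A$ be the support of the law of $a(o)$, and let $\nu$ be the law of $(a(o),\tau)$. Define a vector $q_n$ and a function $g_n$ on $\mathcal A$ by
\[
q_{n,i}=2-h_n(e_i,o)-h_n(-e_i,o),\qquad g_n(\beta)=\frac1{\lambda_n(n^{-1}+\beta\cdot q_n)} .
\]
The objects $h_n(\cdot,o)$, $q_n$ and $g_n$ are $\F^o$-measurable. While at $o$, the killed walk leaves it for good at rate $n^{-1}+a(o)\cdot q_n$. Hence
\begin{equation}\label{Goo}
G_n(o,o)=\lambda_n\,g_n(a(o)).
\end{equation}

\begin{lemma}\label{K}
There is a tame $\F^o$-measurable $K\ge1$ such that for all $n\ge3$, $x\in\Z^d$ and $\beta,\beta'\in\mathcal A$,
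\begin{equation}\label{Kbounds}
h_n(x,o)\le\frac{K\Gamma_n(x)}{\lambda_n},\qquad g_n(\beta)\le K,\qquad g_n(\beta)\le(1+K|\beta-\beta'|)\,g_n(\beta').
\end{equation}
\end{lemma}
\pf Let $f$ be harmonic in $D_{k_0}\setminus\{o\}$ and equal to $1-h_n(\cdot,o)$ on $\partial D_{k_0}\cup\{o\}$. Since $|Lh_n(\cdot,o)|\le1/n$ off $o$, these two functions differ by at most $C\ell^2/n$. Put $M=\max_{\partial D_{k_0-1}}f$. The maximum principle gives $f(\pm e_j)\le M$. By optional stopping for the $i$th coordinate, the walk from $\pm e_i$ reaches $\partial D_{k_0-1}$ before $o$ with probability at least $c/\ell$. So $f(\pm e_i)\ge cM/\ell$ by (\ref{sphere}). It follows that
\[
\max_jq_{n,j}\le C\ell^3\big(n^{-1}+\min_iq_{n,i}\big).
\]
This gives the third bound with $C\ell^3$ in place of $K$. With Proposition \ref{bounds} and (\ref{Goo}), all three bounds hold for some tame $K$. The smallest $K\ge1$ for which they hold is $\F^o$-measurable.\qed

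\medskip
From now on $K$ is the variable of Lemma \ref{K}. By Lemma \ref{diagonal}, (\ref{Goo}) and Fubini's theorem, almost surely $g_n(\beta)$ converges for almost every $\beta$ with respect to the law of $a(o)$. The functions $g_n$ are equicontinuous. So they converge uniformly on $\mathcal S$ to an $\F^o$-measurable function $g_\infty$, which satisfies the last two bounds in (\ref{Kbounds}), and
\[
g=g_\infty(a(o)).
\]
In particular $g_\infty$ is either strictly positive or identically zero.

The next lemma isolates the dependence of $\rho$ on one site. A sensitivity formula for $\rho$ in the uniformly elliptic case appears in \cite{GT2}.

\begin{lemma}\label{factor}
There is a tame $\F^o$-measurable $Z\ge0$ with $\rho=Zg$ and $\{Z>0\}=\{\rho>0\}$, almost surely.
\end{lemma}
\pf For $d=2$, take $Z=1_{\{g_\infty>0\}}$. For $d\ge3$ we have $g\ge1$, and we take $Z=\rho/g$. The variables $Z_n=n^{-1}\sum_xh_n(x,o)\le CK$ are $\F^o$-measurable. For bounded $f$, stationarity and (\ref{erg}) give
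\[
E[fZ_nG_n(o,o)]=E\Big[\frac1n\sum_xG_n(o,x)f(x)\Big]\longrightarrow E[f\rho].
\]
Apply this to $f/g$ and use $G_n(o,o)\uparrow g$. We find that $Z_n\to Z$ weakly in $L^1$, so $Z$ is $\F^o$-measurable.\qed

\medskip
\noindent{\it Proof of Theorem \ref{T1}(i):}
Since $\tau$ is independent of $\F^o$, Lemma \ref{factor} gives
\[
E\big[Z\min_{\mathcal S}g_\infty\big]\,E\tau\ \le\ E[\rho\tau]\ \le\ E[ZK]\,E\tau .
\]
Both coefficients belong to $(0,\infty)$. By (\ref{erg}), $A_t/t\to E[\rho\tau]$ almost surely. We now use (\ref{timechange}), Theorem \ref{known}(i) and the law of large numbers for $\Pi$. If $E\tau<\infty$, the limit is a Brownian motion with covariance $\Sigma/E[\rho\tau]$. If $E\tau=\infty$, then $A^{-1}(t)=o(t)$ and the limit is zero.\qed

\begin{remark}
The proof of (\ref{erg}) does not use the independence of the holding times, and $\rho$ is tame. So if the field $a$ is i.i.d.\ and the pair $(a,\tau)$ is merely stationary and ergodic, the invariance principle still holds when $E\tau^p<\infty$ for some $p>1$. We make no claim about general ergodic environments.
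\end{remark}

We record a formula for later use. Let $\phi(x)=x/(1+x)$, so that $(1\wedge y)\phi(x)\le\phi(xy)\le(1\vee y)\phi(x)$. By Lemma \ref{factor},
\begin{equation}\label{Phi}
\Phi(u)=E\Big[Z\int\phi\big(ut\,g_\infty(\beta)\big)\,\nu(\mathrm d\beta,\mathrm dt)\Big]\asymp E\phi(u\tau).
\end{equation}

\section{The killed walk and proof of Theorem \ref{T3}}\label{killed}
We now stop $Y$ by two independent mechanisms. It is killed at rate $1/n$ everywhere, and it is {\it trapped} at rate $\sigma\tau(y)$ while at $y$. Starting from $o$, trapping comes first with probability
\[
v=v(n,\sigma)=1-E^o_\omega e^{-\sigma A_{nU}} .
\]

\begin{proposition}\label{key}
Fix $\mu>0$ and $r>1$. Let $n\to\infty$ along the powers of $r$, and define $\sigma=\sigma(n)$, for large $n$, by $\Psi_n(\sigma)=\mu$. Then $v\to\mu/(1+\mu)$ almost surely.
\end{proposition}

Until the end of its proof, $n$ and $\sigma$ are as in the proposition, and constants may depend on $\mu$. Put $u=\lambda_n\sigma$. Then $\Phi(u)=\mu\lambda_n/n$, so $u\to0$, and by (\ref{Phi})
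\begin{equation}\label{small}
E\phi(u\tau)\le C\lambda_n/n .
\end{equation}
Let $\tilde G$ and $\tilde h$ be the Green function and the hitting probabilities of the walk subject to both mechanisms. As in Section \ref{onesite}, set
\[
\tilde q_i(y)=2-\tilde h(y+e_i,y)-\tilde h(y-e_i,y),\qquad\tilde g(y,\beta)=\frac1{\lambda_n(n^{-1}+\beta\cdot\tilde q(y))} .
\]
Both $\tilde h(\cdot,y)$ and $\tilde g(y,\cdot)$ are $\F^y$-measurable. Moreover $\tilde h\le h_n$, and hence $\tilde g(y,\cdot)\le K(y)$. The argument that gave (\ref{Goo}) now gives
\begin{equation}\label{Gtilde}
\tilde G(o,y)=\tilde h(o,y)\,\frac{\lambda_n\,\tilde g(y,a(y))}{1+u\tau(y)\,\tilde g(y,a(y))} .
\end{equation}
The probability of being trapped at $y$ is $p_y=\sigma\tau(y)\tilde G(o,y)$, and
\[
v=\sum_yp_y,\qquad1-v=\frac1n\sum_y\tilde G(o,y).
\]
By (\ref{Gtilde}),
\[
\bar p_y:=E[p_y\,|\,\F^y]=\tilde h(o,y)F(y),\quad\text{where}\quad F(y)=\int\phi\big(ut\,\tilde g(y,\beta)\big)\,\nu(\mathrm d\beta,\mathrm dt).
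\]
From (\ref{Kbounds}) and (\ref{small}),
\begin{equation}\label{pbar}
F(y)\le CK(y)\lambda_n/n,\qquad\bar p_y\le CK(y)^2\,\Gamma_n(y)/n .
\end{equation}
Let $\bar v=\sum_y\bar p_y$. We will show that $\bar v$ is close both to $v$ and to $\mu(1-v)$.

\begin{lemma}\label{stein}
Almost surely, $\Xi:=v-\bar v\to0$.
\end{lemma}
\pf {\it Step 1: the influence of a site.}
Fix $y$, and modify the walk so that it is trapped as soon as it is at $y$. A superscript $y$ marks quantities computed for this walk, with $\nu$ unchanged. The variable $\Xi^y=v^y-\bar v^y$ is $\F^y$-measurable. Clearly $|v-v^y|\le h_n(o,y)$ and $\bar p_y^y=\bar p_y$. For $z\ne y$, the Markov property at the hitting time of $y$ gives
\begin{gather*}
0\le\tilde h(o,z)-\tilde h^y(o,z)\le h_n(o,y)h_n(y,z),\\
0\le\tilde q^y_i(z)-\tilde q_i(z)\le\tilde q_i^y(z)h_n(y,z).
\end{gather*}
For the second line, note that a modified walk that reaches $y$ before $z$ never reaches $z$. That line implies $(1-h_n(y,z))\tilde g(z,\cdot)\le\tilde g^y(z,\cdot)\le\tilde g(z,\cdot)$, and hence the same inequalities for $F(z)$ and $F^y(z)$. Therefore
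\[
|\Xi-\Xi^y|\le h_n(o,y)+\sum_zF(z)h_n(y,z)\big[h_n(o,y)+h_n(o,z)\big].
\]
Put $I(y)=n^{-1}\sum_zK(z)^3\Gamma_n(z-y)$. Since $|z|$ or $|z-y|$ is at least $|y|/2$, we have $\Gamma_n(z-y)\Gamma_n(z)\le\Gamma_n(y/2)[\Gamma_n(z-y)+\Gamma_n(z)]$. So (\ref{Kbounds}) and (\ref{pbar}) yield
\[
|\Xi-\Xi^y|\le CK(y)\lambda_n^{-1}\Gamma_n(y/2)\,\big[1+I(y)+I(o)\big].
\]
By H\"older's inequality with exponents $d$ and $d/(d-1)$,
\[
I(y)\le CM_n\Big(1+\frac{|y|}{\sqrt n}\Big)^2,\qquad
M_n:=\Big(n^{-d/2}\sum_z\frac{K(z)^{3d}}{(1+|z|/\sqrt n)^{2d}}\Big)^{1/d}.
\]
Here $M_n\ge c$, and $\sup_nEM_n^p<\infty$ for every $p$. Also $\bar v\le CM_n$ by (\ref{pbar}). Write $\Lambda=\log n$. From the form of $\Gamma_n$ we conclude that, in every dimension,
\begin{equation}\label{influence}
|\Xi-\Xi^y|\le CK(y)M_n\Lambda^{-4/5}\qquad\text{if }|y|\ge\sqrt n\,\Lambda^{-2}.
\end{equation}

{\it Step 2: concentration.}
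Call $y$ {\it good} if $|y|\ge\sqrt n\Lambda^{-2}$ and $K(y)\le\Lambda^{1/10}$. This event belongs to $\F^y$. By (\ref{pbar}) and the tameness of $K$,
\[
E\sum_{y\text{ not good}}(p_y+\bar p_y)=2E\sum_{y\text{ not good}}\bar p_y\le C\Lambda^{-2}.
\]
Let $\Omega_n=\{M_n\le\Lambda^{1/10}\}$. Then $E[v+\bar v;\Omega_n^c]\le C\Lambda^{-2}$. On $\Omega_n$ we have $v+\bar v\le C\Lambda^{1/10}$, and $|\Xi-\Xi^y|\le C\Lambda^{-3/5}$ for all good $y$ by (\ref{influence}).

Fix $\varepsilon>0$ and $s\ge0$. Let $\chi$ be the odd function that equals $0$ on $[0,s+\varepsilon]$, equals $1$ on $[s+2\varepsilon,\infty)$, and is linear in between. Since $E[(p_y-\bar p_y)\chi(\Xi^y)]=0$,
\[
2\varepsilon P\{|\Xi|\ge s+2\varepsilon\}\le E[\Xi\chi(\Xi)]=\sum_yE\big[(p_y-\bar p_y)(\chi(\Xi)-\chi(\Xi^y))\big].
\]
For large $n$, on $\Omega_n$ and for good $y$, we have
$|\chi(\Xi)-\chi(\Xi^y)|\le C\varepsilon^{-1}\Lambda^{-3/5}1_{|\Xi|\ge s}$. Hence
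\[
P\{|\Xi|\ge s+2\varepsilon\}\le C_\varepsilon\big(\Lambda^{-1/2}P\{|\Xi|\ge s\}+\Lambda^{-2}\big).
\]
Taking successively $s=0,2\varepsilon,4\varepsilon,6\varepsilon$ gives $P\{|\Xi|\ge8\varepsilon\}\le C_\varepsilon(\log n)^{-2}$. This is summable along the powers of $r$.\qed

\begin{lemma}\label{gtilde}
Almost surely on $\{\rho>0\}$, $\tilde g(o,\cdot)\to g_\infty$ uniformly on $\mathcal S$.
\end{lemma}
\pf Fix $\eta\in(0,1)$ and put $m=n^{1-\eta}$. Raising the killing rate to $1/m$ and applying the Markov property at the trapping time, we get
\[
(1-v(m,\sigma))\,G_m(o,o)\le\tilde G(o,o)\le G_n(o,o).
\]
Formula (\ref{Gtilde}) with $m$ in place of $n$ shows that $v(m,\sigma)\le\sum_yh_m(o,y)K(y)\phi(u\tau(y))$. By (\ref{Kbounds}), (\ref{small}) and independence, $Ev(m,\sigma)\le C_\eta n^{-\eta}$. So $v(m,\sigma)\to0$ a.s. Since $\lambda_m/\lambda_n\ge1-\eta$ and $\eta$ is arbitrary, Lemma \ref{diagonal} gives $\tilde G(o,o)/\lambda_n\to g$. As $u\tau\to0$, (\ref{Gtilde}) then gives $\tilde g(o,a(o))\to g_\infty(a(o))$ a.s.

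By Fubini's theorem, almost surely $\tilde g(o,\beta)\to g_\infty(\beta)$ for $\beta$ in a dense subset of $\mathcal S$. This subset contains a basis of the linear span of $\mathcal S$, and $1/\tilde g(o,\cdot)$ is the restriction to $\mathcal A$ of a linear function. On $\{\rho>0\}$ the continuous function $g_\infty$ is positive, so $1/\tilde g(o,\cdot)\to1/g_\infty$ uniformly on $\mathcal S$.\qed

\medskip
\noindent{\it Proof of Proposition \ref{key}:}
For every fixed bounded function $f$ of the environment,
\begin{equation}\label{killederg}
\frac1n\sum_y\tilde G(o,y)f(y)-(1-v)\,Qf\longrightarrow0\qquad\text{a.s.}
\end{equation}
Indeed, the lifetime of the walk is at most $nU$. So the left side is bounded in absolute value by $n^{-1}E^o_\omega\sup_{t\le nU}|\int_0^t(f(\bar\omega_s)-Qf)\ud s|$, which tends to zero by (\ref{erg}) and dominated convergence.

On $\{\rho>0\}$ define
\[
f_n=\frac n{\lambda_ng}\int\phi\big(ut\,g_\infty(\beta)\big)\,\nu(\mathrm d\beta,\mathrm dt).
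\]
By Lemma \ref{factor}, (\ref{Phi}) and (\ref{small}),
\[
Qf_n=\mu,\qquad f_n\le CK/g,\qquad\rho f_n\le CZK .
\]
Fix $\varepsilon>0$. By Egorov's theorem there is an event $\mathcal E\subset\{\rho>0\}$ on which $K$, $\tau$ and $1/g$ are bounded and the convergence in Lemma \ref{gtilde} is uniform in $\omega$, and such that
\[
E\big[K^2+ZK;\ \{\rho>0\}\setminus\mathcal E\big]\le\varepsilon .
\]
We split the sum $\bar v=\sum_y\bar p_y$ into three parts.

If $\rho(y)=0$, then $\bar p_y=0$ unless $|y|<\ell(y)$, by Proposition \ref{bounds}. Almost surely there are finitely many such sites, and their contribution tends to zero by (\ref{pbar}).

The sites with $\rho(y)>0$ and $\theta^y\omega\notin\mathcal E$ contribute at most $C\varepsilon$ in the limit, by (\ref{pbar}) and (\ref{spatial}).

Uniformly over the sites with $\theta^y\omega\in\mathcal E$, (\ref{Gtilde}) gives
\[
\bar p_y=\frac1n\tilde G(o,y)\,\big(f_n(y)+o(1)\big).
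\]
On $\mathcal E$, the pair $(\log g,\log g_\infty)$ ranges over a relatively compact subset of $\R\times C(\mathcal S)$, by (\ref{Kbounds}). The variables $f_n$ are uniformly bounded there, and $\log f_n$ is a Lipschitz function of this pair, uniformly in $n$. So for each $\eta>0$ there is a finite partition of $\mathcal E$, independent of $n$, on whose cells each $f_n$ oscillates by at most $\eta$. Apply (\ref{killederg}) to the indicators of the cells and let $\eta\to0$. The third part is then $(1-v)Q(f_n1_{\mathcal E})+o(1)$, and $|Q(f_n1_{\mathcal E})-\mu|\le C\varepsilon$.

Since $\varepsilon$ is arbitrary, $\bar v-\mu(1-v)\to0$ a.s. Lemma \ref{stein} completes the proof.\qed

\medskip
\noindent{\it Proof of Theorem \ref{T3}:}
Since $\Phi$ increases and $\Phi(u)/u$ decreases,
\begin{equation}\label{Psiratio}
\frac{\lambda_n}{\lambda_{n'}}\cdot\frac{n'}n\le\frac{\Psi_{n'}(\sigma)}{\Psi_n(\sigma)}\le\frac{n'}n,\qquad3\le n\le n',\ \sigma>0.
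\end{equation}
The probability $v(n,\sigma)$ increases in both arguments. Proposition \ref{key}, applied with all rational $\mu$ and $r$, therefore implies that almost surely
\[
\sup_{\sigma\ge0}\big|v(n,\sigma)-\phi(\Psi_n(\sigma))\big|\longrightarrow0
\]
as $n\to\infty$ through the reals. Fix such an $\omega$. Let $n_k\to\infty$ and $\sigma_k\ge0$ be any sequences with $\Psi_{n_k}(\sigma_k)\to\mu\in[0,\infty]$. By (\ref{Psiratio}), for each $s>0$,
\[
\int_0^\infty se^{-st}\,E^o_\omega e^{-\sigma_kA_{n_kt}}\ud t=1-v(n_k/s,\sigma_k)\longrightarrow\frac s{s+\mu}.
\]
The functions $t\mapsto E^o_\omega e^{-\sigma_kA_{n_kt}}$ are monotone. By Helly's theorem and uniqueness of Laplace transforms, they converge to $e^{-\mu t}$ for all $t>0$. Take $t=1$. The theorem follows because $[0,\infty]$ is compact.\qed

\section{Scaling limits: proofs of Theorems \ref{T2} and \ref{T1}(ii)}\label{limits}
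We first show that the clock and the path become independent.

\begin{lemma}\label{joint}
The following holds for $P$-a.e.\ $\omega$. Every sequence $n\to\infty$ has a subsequence for which there is a dense set $\mathcal T\subset[0,\infty)$, containing $0$, with this property. Let $0=t_0<\dots<t_m$ belong to $\mathcal T$, let $\xi_j\in\R^d$, and let $\sigma_j=\sigma_j(n)\ge0$ satisfy $\Psi_n(\sigma_j)\to\mu_j<\infty$. Then, along the subsequence,
\begin{multline*}
E^o_\omega\prod_{j=1}^m\exp\Big(i\xi_j\cdot\frac{Y_{nt_j}-Y_{nt_{j-1}}}{\sqrt n}-\sigma_j(A_{nt_j}-A_{nt_{j-1}})\Big)\\
\longrightarrow\prod_{j=1}^m\exp\Big(-(t_j-t_{j-1})\big(\tfrac12\xi_j\cdot\Sigma\xi_j+\mu_j\big)\Big).
\end{multline*}
\end{lemma}
\pf For each $s$, add the error in Theorem \ref{T3} at time $s$ to the Prokhorov distance between the laws of $Y_s/\sqrt s$ and $W_1$. Let $\Delta_k(\omega)\le2$ be the supremum of this sum over $s\ge k$. Then $\Delta_k\downarrow0$ a.s. Applying (\ref{erg}) to each $\Delta_k$, we find that for all $t_*<\infty$,
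\[
\int_0^{t_*}E^o_\omega\Delta_{\sqrt n}(\bar\omega_{nt})\ud t\longrightarrow0 .
\]
Along a subsequence the integrand tends to zero for almost every $t$, and also for $t=0$. Let $\mathcal T$ be the set of these $t$.

Consider one factor, for an interval $[t,t+\delta]$ with $t\in\mathcal T$, $\delta\le1$, and parameters $\xi,\sigma,\mu$. Write it as $J_1J_2$, where $J_1$ involves $Y$ and $J_2$ involves $A$. Let $E'$ denote expectation given the path up to time $nt$. By the Markov property and (\ref{Psiratio}), $E'J_1\to e^{-\delta\xi\cdot\Sigma\xi/2}$ and $E'J_2\to e^{-\delta\mu}$ in probability. Burkholder's inequality gives $E^x_\omega|Y_s-x|^4\le C(s+s^2)$. As $0\le J_2\le1$,
\[
|E'[(1-J_1)(1-J_2)]|\le\big(E'|1-J_1|^4\big)^{1/4}\big(E'(1-J_2)\big)^{3/4}\le O(\delta^{5/4})+o(1).
\]
Thus $E'[J_1J_2]=e^{-\delta(\xi\cdot\Sigma\xi/2+\mu)}+O(\delta^{5/4})+o(1)$, where $o(1)$ tends to zero in probability and the implied constant depends only on $d$, $\xi$ and $\mu$.

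Refine the given partition within $\mathcal T$ to mesh at most $\delta$, and condition successively. The total error is $O(\delta^{1/4})+o(1)$, and $\delta$ is arbitrary.\qed

\medskip
\noindent{\it Proof of Theorem \ref{T2}(i):}
Put $n=N(b)$ and $u=\lambda_n/b$. Then $\Phi(u)=\lambda_n/n$, so $u\to0$, and
\[
\Psi_n(s/b)=\Phi(su)/\Phi(u)\longrightarrow s^\alpha .
\]
Given a sequence $b\to\infty$, pass to the subsequence of Lemma \ref{joint}. The finite-dimensional laws of $(Y_{nt}/\sqrt n,A_{nt}/b)$, $t\in\mathcal T$, converge to those of $(W,S_\alpha)$. The first component also converges as a process. By Skorokhod's representation we may assume that almost surely it converges locally uniformly, while the second converges on a countable dense set.

The process $S_\alpha$ is strictly increasing and unbounded. So the inverses $A^{-1}(b\,\cdot)/n$ converge locally uniformly to the continuous process $S_\alpha^{-1}$, and $Y_{A^{-1}(b\cdot)}/\sqrt n\to W\circ S_\alpha^{-1}$. We conclude by (\ref{timechange}) and the law of large numbers for $\Pi$.\qed

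\medskip
\noindent{\it Proof of Theorem \ref{T2}(ii):}
Let $n=N(b)$ and $\zeta=A^{-1}(bU)$. Given $Y$, the event $\{\zeta>nt\}$ has probability $e^{-A_{nt}/b}$. Lemma \ref{joint} with $\sigma_j\in\{1/b,0\}$ shows that $(Y_{n\cdot}/\sqrt n,\zeta/n)$ converges in law to $(W,U)$. Hence, with no assumption on $\Phi$,
\begin{equation}\label{laplace}
X_{\Pi(bU)}/\sqrt{N(b)}\Longrightarrow W_U\qquad\text{for $P$-a.e.\ }\omega.
\end{equation}
Fix an $\omega$ for which (\ref{laplace}) holds and $X_{\lfloor b\cdot\rfloor}/c_b$ converges to a nonzero process $\mathcal X$. For each $s>0$, $\mathcal X$ is a.s.\ continuous at $sU$, so $X_{\Pi(bsU)}/c_b\Rightarrow\mathcal X_{sU}$. This limit is not identically zero, since $\mathcal X$ is right-continuous. Compare with (\ref{laplace}) at $bs$. By convergence of types,
\[
\sqrt{N(bs)}/c_b\longrightarrow r(s)\in(0,\infty),\qquad\mathcal X_{sU}\text{ has the law of }r(s)W_U .
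\]
It follows that $N$ is regularly varying with some index $\alpha\ge0$, and $r(s)=r(1)s^{\alpha/2}$. As $s\to0$ we have $\mathcal X_{sU}\to\mathcal X_0=0$, so $\alpha>0$.

The continuous function $u(b)=\lambda_{N(b)}/b$ is regularly varying with index $-1$, and $\Phi(u(b))=\lambda_{N(b)}/N(b)$ is regularly varying with index $-\alpha$. Since $\Phi$ is monotone, it is regularly varying at $0$ with index $\alpha$. Concavity gives $\alpha\le1$.\qed

\medskip
\noindent{\it Proof of Theorem \ref{T2}(iii):}
By (\ref{Phi}), $\Phi(u)=E\psi(u\tau,a(o))$, where $\psi(x,\beta)=E[Z\phi(xg_\infty(\beta))]$. The function $\psi$ is continuous and bounded by $C(1\wedge x)$, and
\begin{equation}\label{kappa}
\kappa(\beta):=\int_0^\infty\psi(x,\beta)\,\frac{\alpha\ud x}{x^{1+\alpha}}=\frac{\pi\alpha}{\sin\pi\alpha}\,E\big[Zg_\infty(\beta)^\alpha\big]\in(0,\infty).
\end{equation}
Let $\nu_\infty$ be the limit of the conditional laws of $a(o)$. The law of $(u\tau,a(o))$, divided by $P\{\tau>1/u\}$, converges weakly on $(\varepsilon,\infty)\times\mathcal S$ to $\alpha x^{-1-\alpha}\ud x\,\nu_\infty(\mathrm d\beta)$. By Karamata's theorem, the region $x\le\varepsilon$ contributes $O(\varepsilon^{1-\alpha})$ to the integral of $\psi$ in the limit. Hence
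\[
\Phi(u)\sim P\{\tau>1/u\}\int\kappa\ud\nu_\infty\qquad\text{as }u\to0.\qquad\mbox{\qed}
\]

\medskip
\noindent{\it Proof of Theorem \ref{T1}(ii):}
For $\alpha<1$ the process $W\circ S_\alpha^{-1}$ has intervals of constancy. So by Theorem \ref{T2}, a Brownian limit exists exactly when $\Phi$ is regularly varying with index one. Since $\Phi(u)/u$ is monotone, this means that $2\Phi(u)-\Phi(2u)=o(\Phi(u))$.

We have $2\phi(x)-\phi(2x)\asymp(1\wedge x)^2$. Arguing as for (\ref{Phi}), with $t=1/u$ and $m(t)=E[\tau\wedge t]$,
\[
\Phi(u)\asymp m(t)/t,\qquad2\Phi(u)-\Phi(2u)\asymp E[(\tau\wedge t)^2]/t^2 .
\]
The condition is thus $E[(\tau\wedge t)^2]=o(tm(t))$. Because $m$ increases and
\[
t^2P\{\tau>t\}\le E[(\tau\wedge t)^2]=2\int_0^tsP\{\tau>s\}\ud s,
\]
it is equivalent to $tP\{\tau>t\}=o(m(t))$. This in turn is equivalent to slow variation of $m$, since $tP\{\tau>2t\}\le m(2t)-m(t)\le tP\{\tau>t\}$.\qed

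\section{Concluding remark}\label{example}
Theorem \ref{T1} involves only the law of $\tau$. No such criterion exists for the fractional kinetics limit. Given $d\ge2$ and $\alpha\in(0,1)$, we construct an environment with $P\{\tau>t\}=t^{-\alpha}$, $t\ge1$, and uniformly elliptic $a$, for which no nontrivial scaling limit exists.

Let $a(o)$ be uniform on the three points
\[
\beta^0=(\tfrac1{2d},\dots,\tfrac1{2d}),\qquad\beta^1=(\tfrac12-(d-1)\delta,\delta,\dots,\delta),\qquad\beta^2=\tfrac12(\beta^0+\beta^1).
\]
The chain $Y$ is irreducible, so $\rho>0$ a.s. Consider the event, of positive probability, that $a=\beta^1$ on $\{0<|x|_\infty<m\}$ and $a=\beta^0$ on the rest of $B_{4dm}\setminus\{o\}$. Let $f$ be harmonic in $B_{4dm}\setminus\{o\}$, with the boundary values of $1-h_n(\cdot,o)$. It differs from that function by $O(m^2/n)$. By the Harnack inequality for simple random walk, the values of $f$ on $\partial B_{2dm}$ are comparable to their maximum $M$, with constants depending only on $d$.

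If $\delta$ were zero, the walk from $\pm e_1$ would reach $\partial B_{2dm}$ before $o$ with probability at most $1/m$. The walk from $\pm e_j$, $j\ge2$, would move parallel to $e_1$ until its first coordinate is $\pm m$. By optional stopping, it would then reach $\partial B_{2dm}$ before $o$ with probability at least $m/(2dm+1)$. These probabilities are continuous in $\delta$. So for small $\delta$ we have $f(\pm e_1)\le2M/m$ and $c_dM\le f(\pm e_j)\le M$ for $j\ge2$.

Choose $m$ large and then $\delta$ small. On our event we obtain $\beta^1\cdot q_n\le\frac12\beta^0\cdot q_n+O(1/n)$, and hence $g_\infty(\beta^1)\ge2g_\infty(\beta^0)$. The function $1/g_\infty$ is affine and $x^{-\alpha}$ is strictly convex. By (\ref{kappa}),
\[
\kappa(\beta^2)<\tfrac12\big(\kappa(\beta^0)+\kappa(\beta^1)\big).
\]
So two of the three points, say $\beta$ and $\beta'$, have $\kappa(\beta)\ne\kappa(\beta')$.

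The functions $\psi$ and $\kappa$ depend only on the law of $a$, and we are free to choose the coupling of $a(o)$ with $\tau$. Put $t_j=e^{j^2}$ and fix $j_0$ with $t_{j_0}^{-\alpha}\le1/3$. For $j\ge j_0$ and $\tau\in[t_j,t_{j+1})$, let $a(o)=\beta$ if $j$ is even and $a(o)=\beta'$ if $j$ is odd. On $\{\tau<t_{j_0}\}$, choose $a(o)$ so that its marginal law is uniform. For $u=s/t_j$, with $j\to\infty$ through odd values,
\[
u^{-\alpha}\Phi(u)\longrightarrow\int_0^s\psi(x,\beta)\,\frac{\alpha\ud x}{x^{1+\alpha}}+\int_s^\infty\psi(x,\beta')\,\frac{\alpha\ud x}{x^{1+\alpha}} .
\]
The right side tends to $\kappa(\beta')$ as $s\to0$ and to $\kappa(\beta)$ as $s\to\infty$, so it is not a multiple of a power of $s$. Hence $\Phi$ is not regularly varying, and Theorem \ref{T2}(ii) excludes every nontrivial scaling limit. With the same marginals and $a(o)$ independent of $\tau$, the walk converges to the fractional kinetics process by Theorem \ref{T2}(iii).

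\begin{thebibliography}{99}
\bibitem{AFL} S. Armstrong, B. Fehrman, J. Lin, \emph{Green function and invariant measure estimates for nondivergence form elliptic homogenization}, arXiv:2211.13279.
\bibitem{AS} S. N. Armstrong, C. K. Smart, \emph{Regularity and stochastic homogenization of fully nonlinear equations without uniform ellipticity}, Ann. Probab. 42 (2014), 2558--2594.
\bibitem{BC} M. T. Barlow, J. \v Cern\'y, \emph{Convergence to fractional kinetics for random walks associated with unbounded conductances}, Probab. Theory Related Fields 149 (2011), 639--673.
\bibitem{Ba} P. Bauman, \emph{Positive solutions of elliptic equations in nondivergence form and their adjoints}, Ark. Mat. 22 (1984), 153--173.
\bibitem{BAC} G. Ben Arous, J. \v Cern\'y, \emph{Scaling limit for trap models on $\Z^d$}, Ann. Probab. 35 (2007), 2356--2384.
\bibitem{BCDG} N. Berger, M. Cohen, J.-D. Deuschel, X. Guo, \emph{An elliptic Harnack inequality for difference equations with random balanced coefficients}, Ann. Probab. 50 (2022), 835--873; arXiv:1807.03531.
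\bibitem{BD} N. Berger, J.-D. Deuschel, \emph{A quenched invariance principle for non-elliptic random walk in i.i.d.\ balanced random environment}, Probab. Theory Related Fields 158 (2014), 91--126.
\bibitem{BGT} N. H. Bingham, C. M. Goldie, J. L. Teugels, \emph{Regular Variation}, Cambridge University Press, 1987.
\bibitem{Ce} J. \v Cern\'y, \emph{On two-dimensional random walk among heavy-tailed conductances}, Electron. J. Probab. 16 (2011), 293--313.
\bibitem{CW} J. \v Cern\'y, T. Wassmer, \emph{Randomly trapped random walks on $\Z^d$}, Stochastic Process. Appl. 125 (2015), 1032--1057.
\bibitem{Ch} S. Chatterjee, \emph{Stein's method for concentration inequalities}, Probab. Theory Related Fields 138 (2007), 305--321.
\bibitem{DGR} J.-D. Deuschel, X. Guo, A. F. Ram\'irez, \emph{Quenched invariance principle for random walk in time-dependent balanced random environment}, Ann. Inst. Henri Poincar\'e Probab. Stat. 54 (2018), 363--384.
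\bibitem{GT1} X. Guo, H. V. Tran, \emph{Stochastic integrability of heat-kernel bounds for random walks in a balanced random environment}, arXiv:2209.14293.
\bibitem{GT2} X. Guo, H. V. Tran, \emph{Optimal convergence rates in stochastic homogenization in a balanced random environment}, arXiv:2301.01267.
\bibitem{GZ} X. Guo, O. Zeitouni, \emph{Quenched invariance principle for random walks in balanced random environment}, Probab. Theory Related Fields 152 (2012), 207--230.
\bibitem{HJ} J. Hoffmann-J\o rgensen, \emph{Sums of independent Banach space valued random variables}, Studia Math. 52 (1974), 159--186.
\bibitem{HM} J. Huang, Y. Ma, \emph{Quantitative homogenization and large-scale regularity for nondivergence-form equations under a critical ellipticity moment}, arXiv:2609.38849.
\bibitem{La} G. F. Lawler, \emph{Weak convergence of a random walk in a random environment}, Comm. Math. Phys. 87 (1982), 81--87.
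\bibitem{Mo} J.-C. Mourrat, \emph{Scaling limit of the random walk among random traps on $\Z^d$}, Ann. Inst. Henri Poincar\'e Probab. Stat. 47 (2011), 813--849.
\end{thebibliography}
\end{document}
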